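\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
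\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title{Kernels of locally compact groups with prescribed obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
A kernel of a locally compact group $G$ on a factor $M$ is a homomorphism $G \to \Out M$ with a Borel lift to $\Aut M$. It has an obstruction in the Moore cohomology group $H^3(G,\T)$. We prove that, for every second countable locally compact group, every class in $H^3(G,\T)$ is the obstruction of a strictly outer kernel on the hyperfinite II$_1$ factor. Every class is also realized by an embedding of $G$ as a closed subgroup of the outer automorphism group of a full II$_1$ factor. The main step is to show that a cohomology class of degree at least two with compact coefficients becomes trivial over a free, mixing, probability measure preserving action. For compact groups, the obstruction classifies the kernels that absorb the minimal action.
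\end{abstract}

\maketitle

\section{Introduction}

Symmetries of a factor $M$ are often given only up to inner automorphisms. One then has automorphisms $\al_g$, indexed by a group $G$, and unitaries $u(g,h)$ such that $\al_g\al_h = \Ad u(g,h) \circ \al_{gh}$. The two ways of reducing $\al_g\al_h\al_k$ differ by a scalar $c(g,h,k)$. The homomorphism $G \to \Out M$ is called a \emph{kernel}, and the class of the $3$-cocycle $c$ is its \emph{obstruction}, or anomaly. The realization problem asks which classes occur, first of all on the hyperfinite II$_1$ factor $\cR$.

For discrete groups, the answer has been known since the late 1970's. Connes \cite{C2} treated the cyclic groups. Sutherland \cite{Su} realized every class of a countable group on some II$_1$ factor, and Jones \cite{J1} realized it on $\cR$. Injective kernels on $\cR$ are moreover classified by their obstruction when $G$ is finite \cite{J2} and, more generally, when $G$ is amenable \cite{Oc}.

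Sutherland set up the theory for locally compact (l.c.) groups. The obstruction then lies in Moore's group $H^3(G,\T)$, defined with Borel cochains \cite{Mo}. This group contains classes of geometric origin. For a compact Lie group it is $H^4(BG,\Z)$ \cite{Wi,AM}, the group of levels of Chern--Simons theory. For $\operatorname{SL}(2,\C)$ it contains the exponentials of the hyperbolic volume cocycle. Jones' construction starts by writing $G$ as a quotient of a free group and does not apply to these examples. For simply connected compact Lie groups, loop group representations give kernels on the injective factor of type III$_1$, see \cite{Wa,ST}. On $\cR$, the trivial class is realized for every l.c.\ group by Blattner's outer actions \cite{Bl}, and Vaes \cite{V2} proved that every l.c.\ group even acts \emph{strictly outerly} on $\cR$. Such actions have recently received much attention, see \cite{HM} for flows and \cite{Ni} for totally disconnected groups. We know, however, of no realization theorem that covers all classes of all l.c.\ groups, on any injective factor.

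We solve the realization problem below (Theorem \ref{thm.main}): \emph{for every second countable l.c.\ group $G$, every class in $H^3(G,\T)$ is the obstruction of a strictly outer kernel on $\cR$.} The same then holds on every injective factor that is not of type I.

Our strategy is the one of \cite{V2}. There, the obvious action of a group or quantum group, by translation on itself, is of little use because the Haar measure is infinite. Vaes first uses second quantization to obtain an action with an invariant \emph{state}. Such an action can then be enlarged, by a free product following Ueda or by an infinite tensor product, until the relative commutant disappears. For linear groups, he also observes that it suffices to have a free probability measure preserving action of $G \times \Z$ in which $\Z$ is ergodic.

The same difficulty appears for kernels. Every $3$-cocycle is easily realized on $L^\infty(G)$. To obtain a hyperfinite factor, one would like to add an amenable ergodic group of transformations commuting with $G$, but a dense amenable group of right translations can only exist when $G$ is amenable. So we look for an invariant probability measure instead. Second quantization cannot be applied as it stands, since $n$ particles carry the obstruction $c^n$ instead of $c$. We proceed as follows. We take the Poisson process on the group, which is the commutative second quantization of the Haar measure. On the countable set of its points, the primitives of $c$ form a coset of a \emph{compact} group, and we choose one of them at random. This gives an invariant random primitive of $c$ (Theorem \ref{thm.primitive}). Applied to $G \times \Z$, it yields at once the kernel and the commuting transformation that makes the algebra a factor.

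The ingredients have their own history. Poisson processes serve as Bernoulli actions of l.c.\ groups in \cite{OW}, and they are used in \cite{V3} to realize l.c.\ groups as outer automorphism groups. For discrete $G$, our compact group of cocycles plays the role of the dual of the abelian normal subgroup in Jones' construction.

Replacing $\Z$ by the free group on two generators, we realize every class by an embedding of $G$ as a closed subgroup of $\Out M$, for a full II$_1$ factor $M$ (Theorem \ref{thm.full}). In the last section, we combine our result with the uniqueness of minimal actions \cite{MT}. For compact $G$, this identifies $H^3(G,\T)$ with the set of conjugacy classes of kernels on $\cR$ that absorb the minimal action.

\section{Preliminaries}

All l.c.\ groups are second countable and all von Neumann algebras have separable predual. The groups $\Aut M$ and $\cU(M)$ carry their usual Polish topologies. We recall that a Borel homomorphism between Polish groups is continuous, and that an injective Borel map between standard Borel spaces is a Borel isomorphism onto a Borel set, see \cite{Ke}.

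Let $J$ be a set and $K$ an abelian group. We write $C^k(J,K)$ for the group of all maps $J^{k+1} \to K$, with coboundary
$$(\delta\varphi)(j_0,\ldots,j_{k+1}) = \sum_{i=0}^{k+1} (-1)^i \varphi(j_0,\ldots,\widehat{j_i},\ldots,j_{k+1}) \; .$$
We need two classical formulas. Let $k \geq 1$ and let $\varphi \in C^k(J,K)$ satisfy $\delta\varphi = 0$. The cone formula says that, for every $j \in J$,
\begin{equation}\label{eq.cone}
\varphi = \delta\psi \quad\text{where}\quad \psi(j_1,\ldots,j_k) = \varphi(j,j_1,\ldots,j_k) \; .
\end{equation}
The prism formula says that, for every map $q : J \to J$,
\begin{equation}\label{eq.prism}
\begin{split}
& q^*\varphi - \varphi = \delta(P_q\varphi) \quad\text{where} \\
& (P_q\varphi)(j_1,\ldots,j_k) = \sum_{i=1}^k (-1)^{i-1} \varphi\bigl(j_1,\ldots,j_i,q(j_i),\ldots,q(j_k)\bigr) \; .
\end{split}
\end{equation}

Suppose that a l.c.\ group $G$ acts continuously, by automorphisms, on a Polish abelian group $K$. A \emph{homogeneous $n$-cochain} is a Borel map $C \in C^n(G,K)$ such that $C(hg_0,\ldots,hg_n) = h \cdot C(g_0,\ldots,g_n)$. These cochains form a complex, whose cohomology is Moore's $H^n(G,K)$. All identities are required to hold everywhere. Working almost everywhere gives the same groups \cite{Mo}.

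For $K = \T$ with the trivial action, we use multiplicative notation. We also describe a homogeneous $3$-cocycle $C$ by the function $c(g,h,k) = C(e,g,gh,ghk)$. Every class contains a \emph{normalized} cocycle $c$, that is, one which equals $1$ as soon as one of its arguments is $e$.

\begin{definition}
A \emph{kernel} of a l.c.\ group $G$ on a factor $M$ is a homomorphism $\rho : G \to \Out M$ that admits a Borel lift $\al : G \to \Aut M$. Two kernels are \emph{conjugate} if an isomorphism of the factors carries one to the other.
\end{definition}

Given a Borel lift $\al$, there are Borel maps $u : G^2 \to \cU(M)$ and $c : G^3 \to \T$ such that
\begin{equation}\label{eq.kernel}
\begin{split}
\al_g \al_h &= \Ad u(g,h) \circ \al_{gh} \; , \\
\al_g(u(h,k)) \, u(g,hk) &= c(g,h,k) \, u(g,h) \, u(gh,k) \; .
\end{split}
\end{equation}
The function $c$ is a $3$-cocycle. Its class $\Ob(\rho) \in H^3(G,\T)$ only depends on $\rho$, see \cite{Su}. Clearly $\Ob(\rho \ot \rho') = \Ob(\rho)\Ob(\rho')$. The kernel $\overline{\rho}$ induced on the complex conjugate algebra $\overline{M}$ satisfies $\Ob(\overline{\rho}) = \Ob(\rho)^{-1}$.

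An action is called strictly outer if the factor has trivial relative commutant in the crossed product. A kernel has no crossed product in general. We therefore take as a definition the equivalent condition established for actions in Section 2 of \cite{V2}.

\begin{definition}
Let $\al$ be a Borel lift of a kernel $\rho$. Define $\pi_\al : M \to L^\infty(G) \ot M$ by $\pi_\al(x)(g) = \al_g^{-1}(x)$. We call $\rho$ \emph{strictly outer} if
$$\bigl(\B(L^2(G)) \ot M\bigr) \cap \pi_\al(M)' = L^\infty(G) \ot 1 \; .$$
\end{definition}

Changing the lift conjugates $\pi_\al$ by a unitary in $L^\infty(G) \ot M$, so the condition only depends on $\rho$. It passes to $\overline{\rho}$. Since $M$ is a factor, we have
\begin{equation}\label{eq.decomposable}
\bigl(L^\infty(G) \ot M\bigr) \cap \pi_\al(M)' = L^\infty(G) \ot 1
\end{equation}
for every kernel.

\begin{lemma}\label{lem.tensor}
The tensor product of a strictly outer kernel with an arbitrary kernel of the same group is strictly outer.
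\end{lemma}
\begin{proof}
Let $\al$ and $\beta$ be lifts of the two kernels, on $M$ and $N$ respectively. Suppose that $T \in \B(L^2(G)) \ot M \ot N$ commutes with $\pi_{\al \ot \beta}(M \ot N)$. For $\varphi \in N_*$, the slice $(\id \ot \id \ot \varphi)(T)$ commutes with $\pi_\al(M)$ and thus lies in $L^\infty(G) \ot 1$. So $T \in L^\infty(G) \ot 1 \ot N$, and \eqref{eq.decomposable} finishes the proof.
\end{proof}

When a l.c.\ group $L$ acts on a standard probability space $(X,\nu)$ preserving $\nu$, we write $(\si_h F)(x) = F(h^{-1}x)$.

\section{Invariant random primitives of cocycles}

Let $C$ be a homogeneous cocycle on a l.c.\ group $L$. Formula \eqref{eq.cone} gives a primitive of $C$ for each point of $L$, and this family of primitives is equivariant. Its parameter space is $L$ itself, with the Haar measure. We now replace that space by a probability space.

\begin{theorem}\label{thm.primitive}
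Let $L$ be a non-compact l.c.\ group, acting continuously by automorphisms on a compact metrizable abelian group $K$. Let $n \geq 2$ and let $C : L^{n+1} \to K$ be a homogeneous $n$-cocycle. There exist a free Borel action of $L$ on a standard probability space $(X,\nu)$, preserving $\nu$, and a Borel map $B : L^n \times X \to K$ with the following properties.
\begin{enumerate}
\item\label{it.primitive} For all $x \in X$ and $h,g_1,\ldots,g_n \in L$, we have $\delta B(\,\cdot\,;x) = C$ and
$$B(hg_1,\ldots,hg_n;hx) = h \cdot B(g_1,\ldots,g_n;x) \; .$$
\item\label{it.mixing} For all $F$ in a dense subspace of $L^2(X) \ominus \C 1$, the function $h \mapsto \langle \si_h F,F\rangle$ has compact support. In particular, the action is mixing.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The Poisson process.} Equip $S = L \times [0,1]$ with the product of a left Haar measure and the Lebesgue measure. Let $L$ act on the first coordinate by left translation. For $y \in S$, we denote the first coordinate by $\bar y$ and call the second one the \emph{mark} of $y$. For $\om \subset S$ and $D \subset L$, put $\om_D = \{y \in \om \mid \bar y \in D\}$.

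Let $\Om$ be the standard Borel space of infinite sets $\om \subset S$ such that $\om_D$ is finite for all compact $D$ and such that no two points of $\om$ have the same mark. The Poisson process on $S$ almost surely belongs to $\Om$. Let $\mu$ be its law. We use the following standard facts, see \cite{LP}:
\begin{itemize}
\item the measure $\mu$ is $L$-invariant;
\item if $D,D'$ are disjoint, then $\om_D$ and $\om_{D'}$ are independent;
\item there are Borel maps $p_k : \Om \to S$, $k \geq 0$, such that $(p_k(\om))_k$ enumerates $\om$ without repetition.
\end{itemize}
The action of $L$ on $\Om$ is free. Indeed, if $h\om = \om$, then $h$ fixes every point of $\om$, because it preserves the marks.

\emph{The space $X$.} For a finite or countable set $\eta \subset S$, define $C_\eta \in C^n(\eta,K)$ and $b_\eta \in C^{n-1}(\eta,K)$ by
$$C_\eta(y_0,\ldots,y_n) = C(\bar y_0,\ldots,\bar y_n) \; , \qquad b_\eta(y_1,\ldots,y_n) = C(e,\bar y_1,\ldots,\bar y_n) \; .$$
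By \eqref{eq.cone}, we have $\delta b_\eta = C_\eta$. Hence,
$$X_\eta := \{ b \in C^{n-1}(\eta,K) \mid \delta b = C_\eta \} = b_\eta + Z_\eta \; ,$$
where $Z_\eta$ is the closed subgroup of cocycles in the compact group $C^{n-1}(\eta,K)$. Let $m_\eta$ be the unique $Z_\eta$-invariant probability measure on $X_\eta$. Since $n \geq 2$, formula \eqref{eq.cone} shows that $\delta$ maps $C^{n-2}(\eta,K)$ onto $Z_\eta$. A continuous surjective homomorphism of compact groups preserves the Haar probability measures. Therefore,
\begin{equation}\label{eq.law}
m_\eta \;\text{ is the law of }\; b_\eta + \delta a \; ,
\end{equation}
where the values of $a \in C^{n-2}(\eta,K)$ are independent and Haar distributed in $K$.

Define
$$X = \{(\om,b) \mid \om \in \Om \; , \; b \in X_\om\} \qquad\text{and}\qquad \nu = \int_\Om m_\om \, d\mu(\om) \; .$$
To be precise about the Borel structure, we transport $b - b_\om$ to $\N$ through the enumeration $(p_k(\om))_k$. This identifies $X$ with the product of $\Om$ and the compact group $Z_\N$ of cocycles in $C^{n-1}(\N,K)$. It identifies $\nu$ with the product of $\mu$ and the Haar measure.

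Let $L$ act by $h(\om,b) = (h\om,hb)$, where
$$(hb)(y_1,\ldots,y_n) = h \cdot b(h^{-1}y_1,\ldots,h^{-1}y_n) \; .$$
The map $b \mapsto hb$ is an isomorphism of compact groups from $C^{n-1}(\om,K)$ onto $C^{n-1}(h\om,K)$. It sends $Z_\om$ onto $Z_{h\om}$. Since $C$ is homogeneous, it sends $X_\om$ onto $X_{h\om}$. So it sends $m_\om$ to $m_{h\om}$, and $\nu$ is invariant. The action is Borel, because the position of $h\,p_k(\om)$ in the enumeration of $h\om$ is a Borel function of $(h,\om)$. It is free, because it is free on $\Om$.

\emph{Proof of \ref{it.mixing}).} For compact $D \subset L$, consider the pair formed by $\om_D$ and the restriction of $b$ to $(\om_D)^n$. Ordering $\om_D$ by the marks, we view this pair as a Borel function on $X$ with values in a standard Borel space. Let $\cF_D$ be the $\si$-algebra that it generates. These functions separate the points of $X$ as $D$ runs through a compact exhaustion of $L$. So the union of the spaces $L^2(X,\cF_D) \ominus \C 1$ is dense in $L^2(X) \ominus \C 1$.

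Let $D$ and $D'$ be disjoint compact sets and fix $\om$. The restrictions of the random cochain $a$ in \eqref{eq.law} to $\om_D$ and to $\om_{D'}$ are independent. So, given $\om$, the restrictions of $b$ to these two sets are independent, with laws $m_{\om_D}$ and $m_{\om_{D'}}$. These laws only depend on $\om_D$ and $\om_{D'}$, which are themselves independent. It follows that $\cF_D$ and $\cF_{D'}$ are independent.

If $F \in L^2(X,\cF_D) \ominus \C 1$, then $\si_h F$ is $\cF_{hD}$-measurable. Hence $\langle \si_h F,F\rangle = 0$ whenever $h \notin DD^{-1}$.

\emph{Proof of \ref{it.primitive}).} For $\om \in \Om$, define the maps
$$y_\om : L \to \om : y_\om(g) = g \, p_0(g^{-1}\om) \qquad\text{and}\qquad q_\om : L \to L : q_\om(g) = \overline{y_\om(g)} \; .$$
They satisfy $y_{h\om}(hg) = h\,y_\om(g)$ and $q_{h\om}(hg) = h\,q_\om(g)$. For $x = (\om,b)$, put
$$B(\,\cdot\,;x) = y_\om^* b - P_{q_\om} C \; \in C^{n-1}(L,K) \; .$$
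The map $B$ is Borel, and both terms have the required equivariance. Finally, $\delta(y_\om^* b) = y_\om^* C_\om = q_\om^* C$. By \eqref{eq.prism}, we get
$$\delta B(\,\cdot\,;x) = q_\om^* C - (q_\om^* C - C) = C \; . \qedhere$$
\end{proof}

\begin{remark}
The theorem fails for $n = 1$. A primitive of a non-trivial character $L \to \T$ is a non-constant eigenfunction, and a mixing action has none. In the proof, the assumption $n \geq 2$ enters through \eqref{eq.law}.
\end{remark}

\section{Strictly outer kernels on the hyperfinite II$_1$ factor}\label{sec.hyperfinite}

Fix a l.c.\ group $G$ and a normalized Borel $3$-cocycle $c : G^3 \to \T$. Let $\Lambda$ be a free group with a finite non-empty basis $\cS$. We need $\Lambda = \Z$ in this section and the free group on two generators in the next one.

Put $L = G \times \Lambda$ and regard $G$ and $\Lambda$ as commuting subgroups of $L$. Let $\tilde c$ be the pull-back of $c$ to $L$. Since $c$ is normalized, $\tilde c$ equals $1$ whenever one of its arguments lies in $\Lambda$.

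Apply Theorem \ref{thm.primitive} to the homogeneous cocycle associated with $\tilde c$, and write $A = L^\infty(X,\nu)$. Define the Borel map
$$v : L \times L \to \cU(A) : v(r,r')(x) = B(e,r,rr';x) \; .$$
By equivariance, $B(r,rr',rr'r'';\,\cdot\,) = \si_r(v(r',r''))$. So the equality $\delta B = C$, evaluated at $(e,r,rr',rr'r'')$, reads
\begin{equation}\label{eq.v}
\si_r(v(r',r'')) \, v(r,r'r'') = \tilde c(r,r',r'') \, v(r,r') \, v(rr',r'') \; .
\end{equation}

The action of $\Lambda$ on $X$ is free and mixing. Hence
$$M := A \rtimes \Lambda$$
is a II$_1$ factor with Cartan subalgebra $A$. We denote the canonical unitaries by $U_\ga$, $\ga \in \Lambda$, so that $U_\ga a U_\ga^* = \si_\ga(a)$. We denote the trace by $\tau$ and the trace preserving conditional expectation onto $A$ by $E$.

\begin{proposition}\label{prop.construction}
For $g \in G$ and $s \in \cS$, put $w_{g,s} = v(g,s) \, v(s,g)^*$. There is a Borel map $\al : G \to \Aut M$ such that
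$$\al_g(a) = \si_g(a) \quad\text{for}\;\; a \in A \qquad\text{and}\qquad \al_g(U_s) = w_{g,s} U_s \quad\text{for}\;\; s \in \cS \; .$$
Together with $u(g,h) := v(g,h)$ and the given cocycle $c$, it satisfies \eqref{eq.kernel}.
\end{proposition}
\begin{proof}
Since $G$ commutes with $\Lambda$, the automorphism $\si_g$ of $A$ extends to an automorphism of $M$ that fixes every $U_\ga$. Since $\Lambda$ is free, the family $(w_{g,s})_{s \in \cS}$ extends to a $1$-cocycle $\Lambda \to \cU(A)$. This cocycle defines an automorphism of $M$ that fixes $A$ pointwise and sends $U_s$ to $w_{g,s}U_s$. We let $\al_g$ be the first automorphism followed by the second. For $a \in A$ and $\ga \in \Lambda$, the map $g \mapsto \al_g(aU_\ga)$ is Borel for $\|\cdot\|_2$. So $\al$ is Borel.

The second equality in \eqref{eq.kernel} is the restriction of \eqref{eq.v} to $G$. The first one holds on $A$, because $A$ is abelian and contains $u(g,h)$. On $U_s$, it amounts to
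\begin{equation}\label{eq.w}
\si_g(w_{h,s}) \, w_{g,s} = v(g,h) \, \si_s(v(g,h))^* \, w_{gh,s} \; .
\end{equation}
Write \eqref{eq.v} for the triples $(g,h,s)$, $(g,s,h)$ and $(s,g,h)$, on which $\tilde c$ equals $1$:
\begin{align*}
\si_g(v(h,s)) \, v(g,hs) &= v(g,h) \, v(gh,s) \; , \\
\si_g(v(s,h)) \, v(g,sh) &= v(g,s) \, v(gs,h) \; , \\
\si_s(v(g,h)) \, v(s,gh) &= v(s,g) \, v(sg,h) \; .
\end{align*}
Recall that $s$ commutes with $g$ and $h$. Dividing the first line by the second and multiplying by $w_{g,s}$, we find
$$\si_g(w_{h,s}) \, w_{g,s} = v(g,h) \, v(gh,s) \, \bigl(v(s,g) \, v(sg,h)\bigr)^* \; .$$
Substituting the third line gives \eqref{eq.w}.
\end{proof}

Let $\rho : G \to \Out M$ be the kernel defined by $\al$. The next argument only uses the freeness of the action of $G \times \Lambda$. In the case of actions, the same mechanism underlies the construction for linear groups in Section 5 of \cite{V2}.

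\begin{proposition}\label{prop.outer}
The kernel $\rho$ is injective and strictly outer.
\end{proposition}
\begin{proof}
Suppose that $\al_g = \Ad y$ for a unitary $y \in M$. The Fourier coefficients $y_\ga = E(yU_\ga^*)$ satisfy $y_\ga \si_\ga(a) = \si_g(a) y_\ga$ for all $a \in A$. Some $y_\ga$ is non-zero, so $g^{-1}\ga$ fixes a non-negligible set of points. By freeness, $g = e$.

Next, let $T \in \B(L^2(G)) \ot M$ commute with $\pi_\al(M)$. Put
$$T_\ga = (\id \ot E)\bigl(T(1 \ot U_\ga^*)\bigr) \in \B(L^2(G)) \ot A \; ,$$
and view $T_\ga$ as a bounded measurable function from $X$ to $\B(L^2(G))$. For $a \in A$, we have $\pi_\al(a) \in L^\infty(G) \ot A$ and
$$\pi_\al(a) \, T_\ga = T_\ga \, (\id \ot \si_\ga)\pi_\al(a) \; .$$
For a bounded Borel function $a$ on $X$ and $x \in X$, let $a_x$ be the operator of multiplication by $g \mapsto a(gx)$ on $L^2(G)$. The last equality says that, for almost all $x$,
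\begin{equation}\label{eq.intertwine}
a_x \, T_\ga(x) = T_\ga(x) \, a_{\ga^{-1}x} \; .
\end{equation}
Apply this to the indicator functions of a countable algebra of sets generating the Borel $\si$-algebra, and use the monotone class theorem. We find a single conull set of points $x$ for which \eqref{eq.intertwine} holds for all bounded Borel functions $a$. Fix such an $x$.

By freeness, $g \mapsto gx$ is a Borel isomorphism of $G$ onto the Borel set $Gx$. If $\ga \neq e$, the orbits $Gx$ and $G\ga^{-1}x$ are disjoint. Taking for $a$ the indicator function of $Gx$, we get $T_\ga(x) = 0$. If $\ga = e$, we use that every element of $L^\infty(G)$ is of the form $a_x$, and get $T_e(x) \in L^\infty(G)' = L^\infty(G)$.

Thus $T = T_e \in L^\infty(G) \ot A$. By \eqref{eq.decomposable}, $T \in L^\infty(G) \ot 1$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $G$ be a second countable l.c.\ group. Every class in $H^3(G,\T)$ is the obstruction of an injective, strictly outer kernel of $G$ on the hyperfinite II$_1$ factor $\cR$.

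Moreover, the maps $\al$ and $u$ in \eqref{eq.kernel} can be chosen such that a Cartan subalgebra of $\cR$ is globally invariant under all $\al_g$ and contains all $u(g,h)$.
\end{theorem}
\begin{proof}
Represent the class by a normalized cocycle $c$ and take $\Lambda = \Z$. The II$_1$ factor $L^\infty(X) \rtimes \Z$ is hyperfinite. Now apply Propositions \ref{prop.construction} and \ref{prop.outer}.
\end{proof}

\begin{corollary}
Let $N$ be a factor such that $N \cong N \ot \cR$, for instance an injective factor that is not of type I. For every l.c.\ group $G$, every class in $H^3(G,\T)$ is the obstruction of a strictly outer kernel on $N$.
\end{corollary}
\begin{proof}
Tensor the kernel of Theorem \ref{thm.main} with the trivial action on $N$, and use Lemma \ref{lem.tensor}.
\end{proof}

\section{Kernels on full factors}

A II$_1$ factor is \emph{full} if all its central sequences are trivial. Its inner automorphisms then form a closed subgroup, and its outer automorphism group is Polish \cite{C1}. It thus makes sense to ask for kernels that are topological embeddings.

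We keep the notation of Section \ref{sec.hyperfinite}, and take for $\Lambda$ the free group on a set $\cS$ with two elements. The first inequality below is a form of the $14\varepsilon$ lemma of Murray and von Neumann \cite{MvN}. Its point is that the unitaries $w_s$ are arbitrary.

\begin{lemma}\label{lem.gap}
There is a constant $\kappa$ such that, for all $y \in M$, $a \in A$ and $w_s \in \cU(A)$,
\begin{align*}
\|y - E(y)\|_2 &\leq \kappa \max_{s \in \cS} \|y w_s U_s - U_s y\|_2 \; , \\
\|a - \tau(a)1\|_2 &\leq \kappa \max_{s \in \cS} \|\si_s(a) - a\|_2 \; .
\end{align*}
In particular, $M$ is full.
\end{lemma}
\begin{proof}
Since $\Lambda$ is non-amenable, there is a constant $\kappa$ such that
$$\|\xi\| \leq \kappa \max_{s \in \cS} \|\pi(s)\xi - \xi\|$$
for every vector $\xi$ in every unitary representation $\pi$ that is weakly contained in the regular representation.

This applies to the conjugation representation on $\ell^2(\Lambda \setminus \{e\})$, because the stabilizers are cyclic. Let $y = \sum_\ga y_\ga U_\ga$ and put $\xi(\ga) = \|y_\ga\|_2$. The Fourier coefficients of $y w_s U_s$ and $U_s y$ at $s\ga$ have $\|\cdot\|_2$-norms $\xi(s\ga s^{-1})$ and $\xi(\ga)$, respectively. So
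$$\sum_{\ga} |\xi(s\ga s^{-1}) - \xi(\ga)|^2 \leq \|y w_s U_s - U_s y\|_2^2 \; ,$$
and the first inequality follows.

By Theorem \ref{thm.primitive}.\ref{it.mixing}), a dense set of vectors in $L^2(X) \ominus \C 1$ have finitely supported coefficient functions on $\Lambda$. So this representation is weakly contained in the regular one as well, which gives the second inequality.

Let $(y_n)$ be a central sequence. The first inequality, with $w_s = 1$, gives $\|y_n - E(y_n)\|_2 \to 0$. Since $\si_s(E(y_n)) = E(U_s y_n U_s^*)$, the second one gives $\|E(y_n) - \tau(y_n)1\|_2 \to 0$.
\end{proof}

\begin{theorem}\label{thm.full}
Let $G$ be a second countable l.c.\ group. For every class in $H^3(G,\T)$, there exist a full II$_1$ factor $M$ and a strictly outer kernel $\rho : G \to \Out M$ with that obstruction, such that $\rho$ is a homeomorphism onto a closed subgroup.
\end{theorem}
\begin{proof}
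Take $M$ and $\rho$ as above. We know that $M$ is full and that $\rho$ is injective, is strictly outer and has the required obstruction. As a Borel homomorphism between Polish groups, $\rho$ is continuous. It remains to show that $\rho(g_n)$ cannot converge when $g_n \to \infty$ in $G$.

Suppose that it does converge. Choose $m_n \geq n$ such that $h_n := g_n^{-1} g_{m_n} \to \infty$. Then $\rho(h_n) \to 1$. So there are unitaries $y_n \in M$ such that $\Ad y_n \circ \al_{h_n} \to \id$ in $\Aut M$. Evaluating on $U_s$, we find
$$\|y_n w_{h_n,s} U_s - U_s y_n\|_2 \to 0 \qquad\text{for}\;\; s \in \cS \; .$$
Lemma \ref{lem.gap} implies that $\|y_n - E(y_n)\|_2 \to 0$.

Let $a \in A$. Since $A$ is abelian, $\|y_n \si_{h_n}(a) - \si_{h_n}(a) y_n\|_2 \to 0$. We also have $\|y_n \si_{h_n}(a) y_n^* - a\|_2 \to 0$. Hence $\|\si_{h_n}(a) - a\|_2 \to 0$. For non-scalar $a$, this contradicts the mixing of the action on $X$.
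\end{proof}

\section{The case of compact groups}

Let $G$ be a compact group. An action of $G$ on a factor is \emph{minimal} if it is faithful and its fixed point algebra has trivial relative commutant. For compact groups, this is equivalent to strict outerness \cite{V1,V2}. A minimal action on $\cR$ exists, and Masuda and Tomatsu \cite{MT} proved that any two of them are conjugate. We denote the corresponding kernel by $\rho_0$.

We first extend this uniqueness to kernels without obstruction. The proof uses the usual stabilization of cocycle actions, see \cite{Su,PR}.

\begin{lemma}\label{lem.trivial}
A strictly outer kernel of $G$ on $\cR$ with trivial obstruction is conjugate to $\rho_0$.
\end{lemma}
\begin{proof}
Multiplying $u$ by a scalar Borel function, we may assume that \eqref{eq.kernel} holds with $c = 1$. Put $N = \cR \ot \B(L^2(G))$, with its trace $\tau \ot \Tr$. Let $\lambda$ be the left regular representation. Define $f_g \in \cR \ot L^\infty(G)$ by $f_g(k) = u(g,g^{-1}k)^*$, and put $W_g = f_g (1 \ot \lambda_g)$. The second equality in \eqref{eq.kernel}, applied to $(g,h,h^{-1}g^{-1}k)$, gives
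$$W_g \, (\al_g \ot \id)(W_h) \, (u(g,h) \ot 1) = W_{gh} \; .$$
So $\beta_g := \Ad W_g \circ (\al_g \ot \id)$ defines a Borel homomorphism $G \to \Aut N$, that is, an action. It preserves the trace. By Lemma \ref{lem.tensor}, it is strictly outer and hence minimal.

The fixed point algebra $N^\beta$ is a factor. Averaging over $G$ shows that the trace is semifinite on it. It has no minimal projection $p$, since otherwise $pNp = (pN^\beta p)' \cap pNp = \C p$. So we can take a projection $p \in N^\beta$ of trace $1$.

The restriction of $\beta$ to $pNp$ is minimal. Indeed, $(pN^\beta p)' \cap pNp = \C p$, and the restriction is faithful because $pNp$ and $N^\beta$ generate $N$.

Let $p_1 \in \B(L^2(G))$ be a projection of rank one. Choose $V \in N$ with $V^*V = 1 \ot p_1$ and $VV^* = p$, and define the isomorphism $\theta : \cR \to pNp$ by $\theta(x) = V(x \ot p_1)V^*$. Then $\beta_g(V) W_g V^*$ is a unitary in $pNp$, and
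$$\beta_g \circ \theta = \Ad\bigl(\beta_g(V) W_g V^*\bigr) \circ \theta \circ \al_g \; .$$
So our kernel is conjugate to the kernel of a minimal action on $\cR$, and the result follows from \cite{MT}.
\end{proof}

We say that a kernel $\rho$ on $\cR$ is \emph{absorbing} if $\rho \ot \rho_0$ is conjugate to $\rho$. Absorbing kernels are strictly outer by Lemma \ref{lem.tensor}.

\begin{theorem}\label{thm.compact}
Let $G$ be a second countable compact group. The obstruction defines a bijection from the set of conjugacy classes of absorbing kernels of $G$ on $\cR$ onto $H^3(G,\T)$. It turns the tensor product into the group law.
\end{theorem}
\begin{proof}
Write $\cong$ for conjugacy. By Lemmas \ref{lem.tensor} and \ref{lem.trivial}, we have $\rho_0 \ot \rho_0 \cong \rho_0$. So $\rho \ot \rho_0$ is absorbing for every kernel $\rho$ on $\cR$, and it has the same obstruction as $\rho$. Surjectivity now follows from Theorem \ref{thm.main}.

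Let $\rho$ and $\rho'$ be absorbing, with the same obstruction. The kernels $\rho \ot \overline{\rho'}$ and $\overline{\rho'} \ot \rho'$ are strictly outer and have trivial obstruction. By Lemma \ref{lem.trivial}, both are conjugate to $\rho_0$. Therefore,
$$\rho \cong \rho \ot \rho_0 \cong \rho \ot \overline{\rho'} \ot \rho' \cong \rho_0 \ot \rho' \cong \rho' \; . \qedhere$$
\end{proof}

\begin{remark}
If $G$ is a simple, simply connected compact Lie group, then $H^3(G,\T) \cong H^4(BG,\Z) \cong \Z$. So $\cR$ carries, up to conjugacy, exactly one absorbing kernel of $G$ at each level, positive or negative.

We do not know whether every strictly outer kernel of a compact group on $\cR$ is absorbing. This holds when the obstruction is trivial, by Lemma \ref{lem.trivial}, and when $G$ is finite, by \cite{J2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} T. Austin and C.C. Moore, Continuity properties of measurable group cohomology. \emph{Math. Ann.} \textbf{356} (2013), 885--937.

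\bibitem{Bl} R.J. Blattner, Automorphic group representations. \emph{Pacific J. Math.} \textbf{8} (1958), 665--677.

\bibitem{C1} A. Connes, Almost periodic states and factors of type III$_1$. \emph{J. Funct. Anal.} \textbf{16} (1974), 415--445.

\bibitem{C2} A. Connes, Periodic automorphisms of the hyperfinite factor of type II$_1$. \emph{Acta Sci. Math. (Szeged)} \textbf{39} (1977), 39--66.

\bibitem{HM} C. Houdayer and A. Marrakchi, The classification of flows on II$_1$ factors and Connes' bicentralizer problem. Preprint, arXiv:2609.11462.

\bibitem{J1} V.F.R. Jones, An invariant for group actions. In \emph{Alg\`ebres d'op\'erateurs}, Lecture Notes in Math. \textbf{725}, Springer, 1979, pp. 237--253.

\bibitem{J2} V.F.R. Jones, Actions of finite groups on the hyperfinite type II$_1$ factor. \emph{Mem. Amer. Math. Soc.} \textbf{28} (1980), no. 237.

\bibitem{Ke} A.S. Kechris, \emph{Classical descriptive set theory}. Springer, 1995.

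\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}. Cambridge University Press, 2018.

\bibitem{MT} T. Masuda and R. Tomatsu, Classification of minimal actions of a compact Kac algebra with amenable dual. \emph{Comm. Math. Phys.} \textbf{274} (2007), 487--551.

\bibitem{Mo} C.C. Moore, Group extensions and cohomology for locally compact groups, III. \emph{Trans. Amer. Math. Soc.} \textbf{221} (1976), 1--33.

\bibitem{MvN} F.J. Murray and J. von Neumann, On rings of operators, IV. \emph{Ann. of Math.} \textbf{44} (1943), 716--808.

\bibitem{Ni} T. Nishihara, Group actions on von Neumann algebras with compact open subgroups. Preprint, arXiv:2608.27827.

\bibitem{Oc} A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras}. Lecture Notes in Math. \textbf{1138}, Springer, 1985.

\bibitem{OW} D.S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups. \emph{J. Analyse Math.} \textbf{48} (1987), 1--141.

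\bibitem{PR} J.A. Packer and I. Raeburn, Twisted crossed products of C$^*$-algebras. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{106} (1989), 293--311.

\bibitem{ST} S. Stolz and P. Teichner, What is an elliptic object? In \emph{Topology, geometry and quantum field theory}, Cambridge University Press, 2004, pp. 247--343.

\bibitem{Su} C.E. Sutherland, Cohomology and extensions of von Neumann algebras, I and II. \emph{Publ. Res. Inst. Math. Sci.} \textbf{16} (1980), 105--133 and 135--174.

\bibitem{V1} S. Vaes, The unitary implementation of a locally compact quantum group action. \emph{J. Funct. Anal.} \textbf{180} (2001), 426--480.

\bibitem{V2} S. Vaes, Strictly outer actions of groups and quantum groups. \emph{J. Reine Angew. Math.} \textbf{578} (2005), 147--184.

\bibitem{V3} S. Vaes, Every locally compact group is the outer automorphism group of a II$_1$ factor. arXiv:2403.20299.

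\bibitem{Wa} A. Wassermann, Operator algebras and conformal field theory, III. \emph{Invent. Math.} \textbf{133} (1998), 467--538.

\bibitem{Wi} D. Wigner, Algebraic cohomology of topological groups. \emph{Trans. Amer. Math. Soc.} \textbf{178} (1973), 83--93.

\end{thebibliography}

\end{document}
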